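\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\Ex}{\mathbb{E}}

\title{Edmonds' Branching Theorem in the Online Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Edmonds, the maximum number of edge-disjoint spanning arborescences with a given root equals the size of a smallest rooted cut. In the online version of the problem, the edges of an $n$-vertex digraph arrive one at a time, each must be coloured irrevocably, and as many colour classes as possible should contain such an arborescence. For the undirected analogue, Chandrasekaran, Chekuri and Zhu obtained the competitive ratio $O(\log^2 n)$. We prove that no polylogarithmic ratio is possible in digraphs: the optimal randomized ratio lies between $\Omega(n/(\log\log n)^2)$ and $O(n)$. If the edges arrive in random order, or if the optimum is known in advance, then the optimal ratio is $\Theta(n/\log n)$. The upper bounds come from a new sampling inequality for directed reachability.
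\end{abstract}

\section{Notions and notation}

Every digraph $D=(V,E)$ below is finite and loopless, has $n$ vertices, and comes with a root $r\in V$. Parallel edges are permitted, and $D$ is \emph{simple} if it has none. We write $\lambda(D)$ for the least number of edges entering a nonempty subset of $V\setminus\{r\}$. A set $F\subseteq E$ is \emph{spanning} if every vertex can be reached from $r$ in $(V,F)$, that is, if $F$ contains a spanning arborescence with root $r$. The random subgraph $D_p$ keeps each edge of $D$ independently with probability $p$. We assume throughout that $n$ is sufficiently large.

An \emph{online algorithm} is given $V$ and $r$, and then receives the edges one by one. It has to give each edge a final colour, from an unlimited supply, before it sees the next edge. The number of spanning colour classes at the end is denoted by $\ALG$. A randomized algorithm is \emph{$\alpha$-competitive} if
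\[
\Ex[\ALG]\geq \lambda(D)/\alpha
\]
for every $D$ and every order of its edges. The digraph and the order are fixed without knowledge of the random choices of the algorithm. In the \emph{random order model}, $D$ is still arbitrary, but the order is uniformly random and the expectation is taken over the order as well.

\section{Introduction}

Edmonds' branching theorem \cite{edmonds} says that the maximum number of pairwise disjoint spanning edge sets of $D$ is $\lambda(D)$. The competitive ratio therefore measures how much of this optimum can be secured when the edges have to be distributed as they arrive.

Several neighbouring packing problems lose very little in the online model. Pananjady, Bagaria and Vaze \cite{pbv} introduced the online packing of set covers. For a universe of size $u$ they obtained the ratio $O(\log u)$, provided that the minimum frequency of an element is known. Emek, Goldbraikh and Kantor \cite{egk} achieved $O(\log^2 u)$ without this knowledge; see also \cite{bbj}. Building on work of C\u{a}linescu, Chekuri and Vondr\'ak \cite{ccv}, Chandrasekaran, Chekuri and Zhu \cite{ccz} extended this to bases of polymatroids. In particular, spanning trees of an undirected graph can be packed online with ratio $O(\log^2 n)$, and with ratio $O(\log n)$ in random order.

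These results leave open whether arborescences can be packed with a polylogarithmic ratio. Arborescences are common bases of two matroids, so the polymatroid theorem does not apply to them directly. One can regard an edge as the set of cuts it enters, but the universe then has size $2^{n-1}-1$. This gives only $O(n^2)$ in general, and $O(n)$ in random order or when $\lambda(D)$ is known. We are not aware of better upper bounds, nor of any earlier polynomial lower bound.

We answer the question in the negative, even in random order. We also improve all three upper bounds just mentioned. Two of the new bounds are optimal up to a constant factor. In the third case a factor of $(\log\log n)^2$ remains undetermined.

In undirected graphs, the analysis of random colourings can be based on Karger's sampling theorem \cite{karger}, whose proof uses that there are few small cuts. A digraph may have exponentially many minimum cuts, and the union bound shows that $D_p$ is spanning only when $p\lambda(D)$ is of order $n$. We replace the union bound by following one nested chain of tight cuts in an acyclic flow. This lowers the threshold to $n/\log n$, which is the correct order. Our strongest lower bound uses a multiscale variant of the Ruzsa--Szemer\'edi graphs \cite{rs} constructed by Fischer et al.\ \cite{flnrrs}. The idea of concealing the relevant edges in an induced subgraph of such a graph is familiar from streaming lower bounds, for instance \cite{gkk}.

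\section{Main result}

The lower bounds in the following theorem place no restriction on running time.

\begin{thm}\label{main}
The optimal competitive ratio of randomized online algorithms for packing spanning arborescences is
\begin{enumerate}
\item[(i)] $\Omega\bigl(n/(\log\log n)^2\bigr)$ and $O(n)$ in general;
\item[(ii)] $\Theta(n/\log n)$ in the random order model;
\item[(iii)] $\Theta(n/\log n)$ if $\lambda(D)$ is given to the algorithm in advance.
\end{enumerate}
\end{thm}

\begin{rem}
The proof gives more. The lower bound in (i) remains valid if we only demand $\Ex[\ALG]\geq\lambda(D)/\alpha-\beta$, where $\beta$ is an arbitrary function of $n$. The lower bound in (ii) and (iii) holds even if the order is random, $D$ is simple, and the algorithm knows $D$ up to isomorphism. The upper bound in (ii) is attained by a deterministic algorithm.
\end{rem}

All the upper bounds rest on one estimate.

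\begin{lem}\label{key}
Suppose that $D$ contains $k\geq1$ edge-disjoint paths from $r$ to a vertex $t\neq r$. Let $0<p\leq 1$ and $\mu=pk$. Then the probability that $t$ is not reachable from $r$ in $D_p$ is at most
\[
\exp\bigl(-\mu\, e^{-n/\mu}\bigr).
\]
\end{lem}

\subsection{Basic tools}

We begin with an inequality needed for Lemma \ref{key}.

\begin{prop}\label{ineq}
If $d>0$ and $0\leq x,y\leq d$, then
\[
e^{-x}+(1-e^{-x})e^{-y}\leq \exp\Bigl(-\frac{xy}{1+d}\Bigr).
\]
\end{prop}

\begin{proof}
Let $f(x,y)$ be the logarithm of the left side. It is symmetric in $x$ and $y$. For fixed $y$ it equals $\ln\bigl(e^{-y}+(1-e^{-y})e^{-x}\bigr)$, which is a convex function of $x$ vanishing at $0$. Hence
\[
f(x,y)\leq \frac{x}{d}\,f(d,y)\leq\frac{xy}{d^2}\,f(d,d).
\]
Since $2e^s-1\geq(1+s)^2$ for $s\geq0$, we have
\[
f(d,d)=-d+\ln(2-e^{-d})=-d+\int_0^d\frac{\mathrm{d}s}{2e^s-1}\leq -d+\frac{d}{1+d}=-\frac{d^2}{1+d}.\qedhere
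\]
\end{proof}

The second tool serves the lower bound in (i). It is a graph that is covered evenly by large regular induced subgraphs, for many different degrees at once. As in \cite{flnrrs}, the edges are translations by codewords and the induced subgraphs are cut out by linear forms. We use a product of codes so that the degree can be varied.

\begin{prop}\label{gadget}
Let $m\geq1$, $S=2^m$ and $M=(4m+1)S+1$. Let $U$ be a positive multiple of $M^{8S}$, and put $N=US/M$. There is a bipartite graph $G$, with both classes of size $U$, that has the following property. For every $j\in\{0,\dots,S-2\}$ there is a random pair $(A,B)$ of $N$-element subsets of the first and the second class, respectively, such that
\begin{enumerate}
\item[(a)] the induced subgraph $G[A,B]$ is always $2^j$-regular;
\item[(b)] each edge of $G$ belongs to $G[A,B]$ with probability $2^jN/|E(G)|$.
\end{enumerate}
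\end{prop}

\begin{proof}
For $0\leq i<m$ let $\ell_i=8\cdot2^i$. By Hoeffding's inequality, a Hamming ball of radius $\ell_i/4$ contains at most an $e^{-\ell_i/8}$ fraction of $\{0,1\}^{\ell_i}$. So we can greedily choose $K_i\subseteq\{0,1\}^{\ell_i}$ with $|K_i|=2^{2^i}$ and with pairwise Hamming distances at least $\ell_i/4=2^{i+1}$. Put
\[
\Gamma=\prod_{i<m}\mathbb{Z}_M^{\ell_i},\qquad K=\prod_{i<m}K_i\subseteq\Gamma .
\]
The number $|\Gamma|=M^{8(S-1)}$ divides $U$. As we may take disjoint copies, it suffices to treat $U=|\Gamma|$. The classes of $G$ are two copies of $\Gamma$, and $x$ in the first class is joined to $x+w$ in the second for every $w\in K$.

Write $j=\sum_{i\in J}2^i$. Then $J$ is a proper subset of $\{0,\dots,m-1\}$. Choose $u\in K$ and $b\in\mathbb{Z}_M$ uniformly and independently, and define a homomorphism $\varphi:\Gamma\to\mathbb{Z}_M$ by
\[
\varphi(x)=\sum_{i\notin J}2^{m-1-i}\sum_{a=1}^{\ell_i}(1-2u_{i,a})\,x_{i,a}.
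\]
It is surjective because $M$ is odd. With $I=\{0,\dots,S-1\}\subseteq\mathbb{Z}_M$, let
\[
A=\varphi^{-1}(b+I),\qquad B=\varphi^{-1}(b+\varphi(u)+I).
\]
Both sets have $N$ elements. For $w\in K$, the difference $\varphi(w)-\varphi(u)$ is the residue of the integer
\[
\sum_{i\notin J}2^{m-1-i}\operatorname{dist}(w_i,u_i).
\]
Call $w$ \emph{aligned} if $w_i=u_i$ for all $i\notin J$. If $w$ is aligned, this integer is $0$, so $A+w=B$. Otherwise it lies between $S$ and $4mS$, so its residue is not in $I-I$, and $A+w$ is disjoint from $B$. There are $\prod_{i\in J}|K_i|=2^j$ aligned vectors, which proves (a).

The edge from $x$ to $x+w$ lies in $G[A,B]$ exactly when $w$ is aligned and $x\in A$. This has probability $(2^j/|K|)(S/M)=2^jN/|E(G)|$, which proves (b).
\end{proof}

\subsection{Proof of the main Lemma}

Choose $k$ edge-disjoint paths from $r$ to $t$ whose union $H$ has as few edges as possible. Then $H$ is acyclic, since deleting a directed cycle would leave an integral flow of value $k$. List its vertices in a topological order $r=v_0,v_1,\dots,v_\ell=t$. Every \emph{inner} vertex $v\neq r,t$ has the same number $k_v\geq 1$ of ingoing and outgoing edges in $H$. Put $d_v=pk_v$.

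We discard the edges outside $H$, and we keep each edge of $H$ only with probability $1-e^{-p}\leq p$. This can only increase the probability that $t$ is unreachable.

Define weights backwards along the order. Let $\theta_t=1$, and let
\[
y_v=p\sum_{vu\in E(H)}\theta_u\quad(v\neq t),\qquad\qquad \theta_v=\frac{y_v}{1+d_v}\quad(v\text{ inner}).
\]
Parallel edges are counted separately in all sums. By induction, $0\leq y_v\leq d_v$ and $0\leq\theta_v\leq1$ for every inner $v$.

In step $i=1,\dots,\ell$ we reveal which of the edges entering $v_i$ are kept. After step $i$ we know the set $R_i$ of those vertices among $v_0,\dots,v_i$ that are reachable from $r$, and $R_0=\{r\}$. Let
\[
Z_i=p\sum_{\substack{wu\in E(H)\\ w\in R_i,\ u\notin\{v_0,\dots,v_i\}}}\theta_u .
\]
The sum runs over edges that have not yet been revealed, and $Z_0=y_r$.

Let $v=v_i$ be an inner vertex, and condition on the first $i-1$ steps. Let $x$ be $p$ times the number of edges of $H$ from $R_{i-1}$ to $v$, so that $x\leq d_v$. With probability $e^{-x}$ none of these edges is kept, and then $Z_i=Z_{i-1}-x\theta_v$. Otherwise $v\in R_i$ and $Z_i=Z_{i-1}-x\theta_v+y_v$. By Proposition \ref{ineq}, the conditional expectation of $e^{-Z_i}$ is
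\[
e^{-Z_{i-1}}\,e^{x\theta_v}\bigl(e^{-x}+(1-e^{-x})e^{-y_v}\bigr)\leq e^{-Z_{i-1}}.
\]
Given the first $\ell-1$ steps, the probability that $t$ is unreachable is exactly $e^{-Z_{\ell-1}}$. The unconditional probability is therefore at most $e^{-Z_0}=e^{-y_r}$.

It remains to show that $y_r\geq\mu e^{-n/\mu}$. Walk in $H$ from $r$ to $t$, always leaving the current vertex along a uniformly random outgoing edge, and let $W$ be the set of inner vertices visited. For inner $v$, the number $\theta_v$ is $d_v/(1+d_v)$ times the average of $\theta_u$ over the outgoing edges $vu$. Likewise $y_r$ is $\mu$ times the corresponding average at $r$. Consequently
\[
y_r=\mu\cdot\Ex\Bigl[\prod_{v\in W}\frac{d_v}{1+d_v}\Bigr].
\]
Induction along the topological order shows that the walk uses each edge with probability $1/k$. Thus $v\in W$ with probability $k_v/k=d_v/\mu$. Jensen's inequality and $d\ln(1+1/d)\leq1$ now give
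\[
y_r\geq\mu\exp\Bigl(-\frac1\mu\sum_{v\text{ inner}}d_v\ln\Bigl(1+\frac1{d_v}\Bigr)\Bigr)\geq\mu e^{-n/\mu}.
\]
This proves Lemma \ref{key}. \qed

\medskip

Let $\gamma=2n/\ln n$. For real $\kappa>0$ put $g(\kappa)=\max\{1,\lfloor\kappa/\gamma\rfloor\}$, and note that $g(\kappa)\geq\kappa/(2\gamma)$.

\begin{cor}\label{colouring}
Suppose that $\lambda(D)\geq\kappa>0$. If the edges are coloured uniformly and independently with $g(\kappa)$ colours, then the expected number of spanning classes is at least $\kappa/(4\gamma)$.
\end{cor}

\begin{proof}
We show that each class is spanning with probability at least $1/2$. This is clear if $g(\kappa)=1$. Otherwise the class is distributed as $D_p$ with $\mu=p\lambda(D)\geq\gamma$, so $\mu e^{-n/\mu}\geq2\sqrt n/\ln n$. By Menger's theorem, Lemma \ref{key} applies to every $t\neq r$ with $k=\lambda(D)$. Hence some vertex is unreachable with probability at most $n\exp(-2\sqrt n/\ln n)\leq1/2$.
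\end{proof}

\subsection{Proof of the Theorem}

In the three upper bounds we write $k=\lambda(D)$, and we may assume that $k\geq1$.

\paragraph{The upper bound in (iii).}
Colour the edges uniformly and independently with $g(k)$ colours. By Corollary \ref{colouring}, this is $4\gamma$-competitive.

\paragraph{The upper bound in (ii).}
We use the greedy algorithm, as \cite{ccz} does for polymatroids: keep the current colour until its class is spanning, and then move to a new colour. Generate the random order by giving the edges independent uniform arrival times in $[0,1]$, and cut $[0,1]$ into $g(k)$ equal intervals. If the edges arriving in an interval form a spanning set, then the algorithm completes a class during that interval. Indeed, otherwise all of these edges would get the same colour, and its class would become spanning. By Corollary \ref{colouring}, the expected number of such intervals is at least $k/(4\gamma)$.

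\paragraph{The upper bound in (i).}
Say that an edge $uv$ has \emph{rank} $\eta$ if it is the $\eta$-th edge from $u$ to $v$ to arrive. Following \cite{ccz}, we use the rank as a crude estimate of $k$ and guess the remaining factor at random.

Let $h=\lceil\log_2(4n^2)\rceil$ and choose $\sigma\in\{0,\dots,h-1\}$ uniformly. Call the numbers $2^{\sigma+ih}$ $(i=0,1,\dots)$ \emph{thresholds}. Give each threshold $\tau$ its own palette of $g(\tau/4)$ colours. An edge of rank $\eta$ receives an independent uniform colour from the palette of the least threshold that is at least $\eta$.

Let $\tau$ be the power of two with $k\leq\tau<2k$. With probability $1/h$ it is a threshold, and we condition on this event. Its palette is used precisely on the subgraph $D'$ formed by the edges with rank in $(\tau2^{-h},\tau]$. Every nonempty subset of $V\setminus\{r\}$ is entered by at least $k$ edges of rank at most $k$, because an edge of larger rank is parallel to $k$ such edges. At most $n^2\tau2^{-h}\leq k/2$ edges of $D$ have rank at most $\tau2^{-h}$. Hence $\lambda(D')\geq k/2\geq\tau/4$. By Corollary \ref{colouring}, the conditional expectation of $\ALG$ is at least $\tau/(16\gamma)\geq k/(16\gamma)$. The competitive ratio is therefore at most $16\gamma h=O(n)$.

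\paragraph{The lower bound in (ii) and (iii).}
Let $s=\lceil128\ln n\rceil$ and $k=\lfloor(n-1)/(3s)\rfloor=\Theta(n/\log n)$. Take $k$ directed paths $P_1,\dots,P_k$ in $V$, each with $3s$ edges, that start at $r$ and are otherwise disjoint. Let $T$ be the set of their last vertices. We obtain a simple digraph $D$ by adding an edge from every $z\in T$ to every vertex of $V\setminus\{r,z\}$.

Let $X\subseteq V\setminus\{r\}$ be nonempty. Each vertex of $T\cap X$ is the end of a path $P_i$ that enters $X$, and each vertex of $T\setminus X$ sends an edge to $X$. As $r$ has $k$ outgoing edges, $\lambda(D)=k$. Note also that a spanning set has to contain one of the paths $P_i$ entirely, in order to reach $T$.

Assign the names of the non-root vertices by a uniformly random permutation, and give the edges independent uniform arrival times in $[0,1]$. We claim that $\Ex[\ALG]\leq3$ for every deterministic algorithm. By averaging, the claim yields for every randomized algorithm a naming with $\Ex[\ALG]\leq 3$ in random order, and also a naming and a fixed order with $\Ex[\ALG]\leq 3$. So it implies both lower bounds.

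Divide every $P_i$ into $s$ blocks of three consecutive edges. Call a block \emph{blind} if its middle edge arrives before time $1/2$ and its two outer edges arrive after time $1/2$. The blocks are blind independently, each with probability $1/8$. By the Chernoff bound, a given path has fewer than $s/16$ blind blocks with probability at most $e^{-s/64}\leq n^{-2}$. Since $\ALG\leq k$, the outcomes in which this happens for some path contribute at most $1$ to $\Ex[\ALG]$. From now on we condition on the set of blind blocks, and assume that every path has at least $s/16$ of them.

Modify the outcome by a uniformly random permutation $\pi$ of the blind blocks, as follows. The names of the two inner vertices of a blind block $Q$ are moved to the corresponding vertices of $\pi(Q)$. The arrival times of the middle edge of $Q$ and of the edges from $T$ to these two vertices move with them. The outer edges of the blocks keep their arrival times. This operation preserves the conditional distribution. It also leaves the input before time $1/2$ unchanged. We may therefore regard the colours of the middle edges as fixed first, and these edges as distributed uniformly at random among the blind blocks afterwards.

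Let $q_c$ be the proportion of these middle edges that have colour $c$. The probability that all blind blocks of a given path receive a middle edge of colour $c$ is at most $q_c^{s/16}$. If $q_c\leq1/2$, then the class of $c$ is spanning with probability at most
\[
k\,q_c^{s/16}\leq k\,2^{1-s/16}q_c\leq q_c .
\]
These colours contribute at most $\sum_cq_c=1$ in total. At most one colour has $q_c>1/2$, and the claim follows.

\paragraph{The lower bound in (i).}
Let $L=\lceil\log_2n\rceil$. In Proposition \ref{gadget} take the largest $m$ with $M^{8S}\leq\sqrt n$, and then the largest admissible $U$ with $2LU+2\leq n$. Since $\ln M=\Theta(m)$, we have $m2^m=\Theta(\log n)$, and so
\[
S=\Theta\Bigl(\frac{\log n}{\log\log n}\Bigr),\qquad
U=\Theta\Bigl(\frac n{\log n}\Bigr),\qquad
N=\Theta\Bigl(\frac Um\Bigr)=\Theta\Bigl(\frac{n}{\log n\,\log\log n}\Bigr).
\]
It is thus enough to prove that every $\alpha$-competitive algorithm satisfies
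\begin{equation}\label{goal}
\alpha\geq N(S-1)/8 .
\end{equation}

We define a random input for each $j\in\{0,\dots,S-2\}$. Fix a vertex $z\neq r$. All these inputs have the same first phase. It consists of $L$ vertex-disjoint copies $G_1,\dots,G_L$ of $G$ in $V\setminus\{r,z\}$, with edges directed from the first class to the second and presented in a fixed order.

For the second phase of input $j$, choose pairs $(A_i,B_i)$ in the copies $G_i$ independently, as provided by Proposition \ref{gadget} for this $j$. Then choose independent uniform bijections $f_i:B_i\to A_{i+1}$ for $1\leq i<L$. A \emph{bundle} is a set of $2^jN$ parallel edges. We present a bundle
\begin{itemize}
\item from $r$ to every vertex of $A_1$;
\item from $v$ to $f_i(v)$, for all $1\leq i<L$ and $v\in B_i$;
\item from every vertex of $B_L$ to $z$;
\item from $z$ to every vertex of $V\setminus\{r,z\}$.
\end{itemize}
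The graphs $G_i[A_i,B_i]$ are $2^j$-regular, so their edges can be joined through the bundles into $2^jN$ edge-disjoint paths from $r$ to $z$. Every nonempty subset of $V\setminus\{r,z\}$ is entered by a bundle. Hence the resulting digraph has $\lambda\geq2^jN$.

A vertex in the second class of $G_i$ has no outgoing edge unless it lies in $B_i$. Therefore every path from $r$ to $z$ contains a \emph{thread}, by which we mean a sequence $e_1,\dots,e_L$ where $e_i$ is an edge of $G_i[A_i,B_i]$ and $f_i$ maps the head of $e_i$ to the tail of $e_{i+1}$.

Fix the random choices of the algorithm. This fixes the colouring of the first phase, which depends neither on $j$ nor on the choices made in the second phase. Let $q_{c,i}$ be the proportion of the edges of $G_i$ that have colour $c$, and let $q_c=\frac1L\sum_iq_{c,i}$. Then $\sum_cq_c=1$. By Proposition \ref{gadget}(b), the expected number of edges of colour $c$ in $G_i[A_i,B_i]$ is $2^jNq_{c,i}$. By independence and the inequality between the arithmetic and geometric means, the expected number of threads of colour $c$ is
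\[
N^{-(L-1)}\prod_{i=1}^L\bigl(2^jNq_{c,i}\bigr)\leq N\,(2^jq_c)^L\leq(2^{j+1}q_c)^L,
\]
where the last step uses $N\leq 2^L$. So on input $j$ the class of $c$ is spanning with probability at most $\min\{1,(2^{j+1}q_c)^2\}$. If $q_c>0$, then summing two geometric series gives
\[
\sum_{j}2^{-j}\min\bigl\{1,(2^{j+1}q_c)^2\bigr\}
=2q_c\sum_j\min\Bigl\{\frac1{2^{j+1}q_c},\,2^{j+1}q_c\Bigr\}\leq8q_c .
\]
Let $\ALG_j$ be the result on input $j$. Summing over $c$ and averaging over the random choices of the algorithm, we obtain
\begin{equation}\label{budget}
\sum_{j=0}^{S-2}2^{-j}\,\Ex[\ALG_j]\leq8 .
\end{equation}
For an $\alpha$-competitive algorithm each term is at least $N/\alpha$, which proves \eqref{goal}.

Finally, suppose that an additive loss $\beta$ is allowed. Replace every edge of the construction by $a$ parallel copies, and let $q_{c,i}$ be the proportion of the original edges of $G_i$ that have a copy of colour $c$. Now $\sum_cq_c\leq a$, so \eqref{budget} holds with $8a$ on the right, while input $j$ has $\lambda\geq a2^jN$. Thus $aN(S-1)/\alpha-2\beta\leq8a$, and letting $a\to\infty$ gives \eqref{goal} again. This completes the proof of Theorem \ref{main}. \qed

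\section{A conjecture about the exact ratio}

Randomization is necessary in Theorem \ref{main}(iii). To see this, take a deterministic algorithm, announce the value $k=\lfloor(n-2)/4\rfloor$, and fix a vertex $z\neq r$. Present $2k$ vertex-disjoint edges in $V\setminus\{r,z\}$. After they have been coloured, number them $e_1,\dots,e_{2k}$ so that each colour occupies an interval. For every $i\leq k$, add $k$ parallel edges from $r$ to the tail of $e_i$, from the head of $e_i$ to the tail of $e_{i+k}$, and from the head of $e_{i+k}$ to $z$. Add also $k$ parallel edges from $z$ to each vertex of $V\setminus\{r,z\}$. Then $\lambda(D)=k$. A spanning class contains both $e_i$ and $e_{i+k}$ for some $i$, and hence more than half of the first $2k$ edges. So $\ALG\leq1$, and the ratio is $\Omega(n)$.

When $\lambda(D)$ is known, random choices thus gain a factor of order at least $\log n$. Our algorithm for unknown $\lambda(D)$ spends a factor of this order on guessing the scale. The two factors of $\log\log n$ lost in the lower bound both come from Proposition \ref{gadget}: it supplies only about $\log n/\log\log n$ scales, and its induced subgraphs use only about a $1/\log\log n$ fraction of the vertices. We expect that neither loss is inherent in the packing problem.

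\begin{conj}
If the order is adversarial and $\lambda(D)$ is not given in advance, then every randomized online algorithm for packing spanning arborescences has competitive ratio $\Omega(n)$.
\end{conj}

\begin{thebibliography}{10}

\bibitem{bbj} M. Bienkowski, J. Byrka and \L. Je\.z, Online disjoint set covers: randomization is not necessary, \emph{Proc. STACS}, 2025.

\bibitem{ccv} G. C\u{a}linescu, C. Chekuri and J. Vondr\'ak, Disjoint bases in a polymatroid, \emph{Random Structures \& Algorithms} 35 (2009).

\bibitem{ccz} K. Chandrasekaran, C. Chekuri and W. Zhu, Online disjoint spanning trees and polymatroid bases, arXiv:2503.19999, 2025.

\bibitem{edmonds} J. Edmonds, Edge-disjoint branchings, in: \emph{Combinatorial Algorithms} (R. Rustin, ed.), 1973, 91--96.

\bibitem{egk} Y. Emek, A. Goldbraikh and E. Kantor, Online disjoint set cover without prior knowledge, \emph{Proc. ESA}, 2019.

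\bibitem{flnrrs} E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld and A. Samorodnitsky, Monotonicity testing over general poset domains, \emph{Proc. STOC}, 2002.

\bibitem{gkk} A. Goel, M. Kapralov and S. Khanna, On the communication and streaming complexity of maximum bipartite matching, \emph{Proc. SODA}, 2012.

\bibitem{karger} D. R. Karger, Random sampling in cut, flow, and network design problems, \emph{Mathematics of Operations Research} 24 (1999), 383--413.

\bibitem{pbv} A. Pananjady, V. K. Bagaria and R. Vaze, The online disjoint set cover problem and its applications, \emph{Proc. IEEE INFOCOM}, 2015.

\bibitem{rs} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, \emph{Colloq. Math. Soc. J\'anos Bolyai} 18 (1978), 939--945.

\end{thebibliography}

\end{document}
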